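# Stability of intercavity phonons in coupled polariton cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven fluid of intercavity polaritons has been predicted to carry weakly damped phonons, on the basis of a projection onto the middle polariton branch. We solve the Bogoliubov problem for all three coupled fields. In the proposed resonant configuration, the fluid becomes unstable once the exciton blueshift $\mu$ exceeds the exciton loss rate by a small, explicitly bounded amount. This excludes weakly damped phonons when photon and exciton losses are comparable. We then show how to recover them. For a flat exciton band and loss through the right cavity, we obtain a necessary and sufficient stability condition valid at any interaction strength. The pump must lie more than $3\mu$ above the exciton, and the right-cavity loss must exceed an explicit threshold, which is at most $2\mu$ for degenerate cavities. The resulting phonons have arbitrarily large quality factors, and we find the smallest right-cavity population compatible with stability. For weak interactions we determine the stability boundary for arbitrary losses and exciton mass.

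## I. Introduction

Resonantly driven polaritons form quantum fluids whose excitation spectrum is controlled by the pump. When the pump matches the blueshifted bottom of the lower branch, the spectrum is sound-like [1,2]. Keeping a single branch is then a good approximation, and the other branch only corrects the sound velocity [3].

Coupled cavities support a different quasiparticle, the intercavity polariton, whose photon and exciton reside in different cavities [4,5]. It is a cavity analogue of the dark-state polariton, for which condensation has also been proposed [6]. Carmona-Moreno *et al.* [7] recently projected the exciton interaction onto this middle polariton (MP). They predicted intercavity phonons in the regime $g_{\rm MP}n_0\gg\gamma_{\rm MP}$, with a velocity independent of the right-cavity detuning.

The MP, however, is not the lowest branch. Pumping an excited branch opens pair scattering into large-momentum excitons [8] and interbranch parametric oscillation [9]. The upper-branch fluid of a lossless two-field model is modulationally unstable [10], and nonlinear dark states of atom–molecule condensates can be unstable too [11]. Loss need not help, since selective loss can produce parametric gain [12]. These works identify the relevant mechanisms, but they do not decide whether an intercavity phonon can exist on a stable background.

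In this work, we answer that question within the mean-field model of Ref. [7], without projecting onto a branch. We obtain the exact sound velocity and prove that the resonant configuration is unstable in the weak-damping regime, unless photon loss vastly exceeds exciton loss. We then determine exactly when a lossy right cavity stabilizes the fluid. This is possible because the growing pairs populate the right cavity while the phonons avoid it. Derivations are given in the Appendices.

## II. Model

The left photon, right photon and exciton fields $\Psi=(\psi_L,\psi_R,\psi_X)^T$ obey, in the frame of the pump,

$$
i\partial_t\Psi=\big[H_0(-i\nabla)-\omega_p-i\Gamma\big]\Psi+g_X|\psi_X|^2\psi_X\,e_X+F e_L, \tag{1}
$$

$$
H_0(p)=\begin{pmatrix}\omega_L+\xi&-J&0\\-J&\omega_R+\xi&\Omega\\0&\Omega&\omega_X+s\xi\end{pmatrix},\qquad \xi=\frac{p^2}{2m}.
$$

Here $\hbar=1$, $\Gamma={\rm diag}(\gamma_L,\gamma_R,\gamma_X)\ge0$, and $J,\Omega,g_X>0$. Both photons have mass $m$, and $s=m/m_X\in[0,1)$, so that $s=0$ is a flat exciton band. We write $\delta=\omega_R-\omega_L$ and $G^2=J^2+\Omega^2$.

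Consider a uniform steady state with exciton blueshift $\mu=g_X|\psi_X|^2>0$. We define

$$
a=\omega_L+\xi-\omega_p,\qquad c=\omega_X+s\xi+\mu-\omega_p,\qquad d=c+\mu,
$$

$$
K(p)=\begin{pmatrix}a&-J&0\\-J&a+\delta&\Omega\\0&\Omega&d\end{pmatrix},\qquad h(p)=K(p)-\mu\Pi, \tag{2}
$$

where $\Pi=e_Xe_X^T$. A subscript $0$ denotes $p=0$. The steady state solves $[h(0)-i\Gamma]\Psi=-Fe_L$, which can be satisfied for any $\mu$ and $\omega_p$ by choosing $F$. Its last row gives

$$
\frac{n_R}{n_X}=\frac{c_0^2+\gamma_X^2}{\Omega^2}. \tag{3}
$$

*Sonic states.* We call the state sonic if the middle eigenvalue of $h(0)$ vanishes. To first order in $\mu$, this is the pump tuning of Ref. [7]. All states considered below are sonic.

Let $y(a)=a+\delta-J^2/a$, which increases on each side of $a=0$. If $a_0c_0\neq0$, then $h(0)$ is congruent to ${\rm diag}(a_0,\,y(a_0)-\Omega^2/c_0,\,c_0)$. If exactly one of $a_0,c_0$ vanishes, $h(0)$ is invertible. A state is therefore sonic precisely when

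$$
a_0=c_0=0,\qquad\text{or}\qquad a_0c_0<0\ \text{ and }\ y(a_0)=\Omega^2/c_0 . \tag{4}
$$

Each $c_0$ fixes a unique $a_0$, and with it the cavity frequency $\omega_L=\omega_X+\mu+a_0-c_0$. The case $a_0=c_0=0$ is the pure intercavity state. The resonance $\omega_L=\omega_X$ of Ref. [7] has $0<c_0<\mu$ and $|a_0|<\mu$.

With $Z_\alpha$ the Hopfield weights of the null vector of $h(0)$, the weak-damping parameter of Ref. [7] is

$$
\mathcal Q=\frac{g_{\rm MP}n_0}{\gamma_{\rm MP}}=\frac{\mu Z_X}{\sum_\alpha\gamma_\alpha Z_\alpha}\le\frac{\mu}{\gamma_X}. \tag{5}
$$

## III. Collective excitations beyond the middle branch

After removing the phase of $\psi_X$, fluctuations at momentum $p$ have particle and hole amplitudes $u,v\in\mathbb C^3$ that satisfy

$$
\omega\begin{pmatrix}u\\v\end{pmatrix}=\mathcal L\begin{pmatrix}u\\v\end{pmatrix},\qquad
\mathcal L=\begin{pmatrix}K-i\Gamma&\mu\Pi\\-\mu\Pi&-K-i\Gamma\end{pmatrix}. \tag{6}
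$$

The state is *stable* if ${\rm Im}\,\omega<0$ for all six modes at every $p$. It is *unstable* if some mode has ${\rm Im}\,\omega>0$.

For equal losses $\gamma$, the quantity $\lambda=(\omega+i\gamma)^2$ solves (Appendix A)

$$
1=2\mu\sum_{j}\frac{Z^{(j)}_X\,\epsilon_j}{\lambda-\epsilon_j^2}, \tag{7}
$$

where $\epsilon_j(p)$ and $Z_X^{(j)}(p)$ are the eigenvalues and exciton weights of $h(p)$. At small $p$ we have $\epsilon_{\rm MP}\simeq p^2/2m_{\rm MP}$, with $m/m_{\rm MP}=Z_L+Z_R+sZ_X$. Hence $\lambda\simeq c_s^2p^2$, with

$$
c_s^2=\frac{\mu Z_X}{m_{\rm MP}}\Bigg[1+2\mu\sum_{j={\rm LP,UP}}\frac{Z_X^{(j)}(0)}{\epsilon_j(0)}\Bigg]^{-1}. \tag{8}
$$

The prefactor is the projected result. For the pure intercavity state with $s=0$, Eq. (8) becomes

$$
c_s^2=\frac{\mu J^2\Omega^2}{m\,(G^4-2\mu\,\delta\,\Omega^2)}. \tag{9}
$$

The right-cavity detuning therefore drops out only at first order in $\mu$. It affects the sound velocity even when the condensate has no right-cavity component.

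## IV. Stability of intercavity polariton condensates

### A. Instability at resonance

Assume $s>0$ or $\omega_p<\omega_X+2\mu$. This includes both the resonance of Ref. [7] and the pure intercavity state. The lowest eigenvalue of $K(p)$ then vanishes at some momentum $p_*$, where two condensate particles can scatter resonantly into lower polaritons at $\pm p_*$.

Let $\phi$ be the null vector of $K(p_*)$ with $\phi_X=1$. Its photon number and its loss rate, both per exciton, are

$$
\zeta=\phi_L^2+\phi_R^2,\qquad \ell=\gamma_X+\gamma_L\phi_L^2+\gamma_R\phi_R^2 .
$$

**Result 1 (any losses and interaction strength).** *The state is stable if $\mu<\gamma_X$. It is unstable if $\mu>\ell$, and its largest growth rate $\sigma_{\max}$ then satisfies*

$$
\frac{\mu-\ell}{1+\zeta}\le\sigma_{\max}\le\mu-\gamma_X . \tag{10}
$$

*Moreover, with $d_1=\max\{0,\ d_0+s(J+|\delta|+|a_0|)\}$,*

$$
\zeta\le\Big[1+\Big(1+\frac{|\delta|}{J}\Big)^2\Big]\Big(\frac{d_1}{\Omega}+\sqrt s\Big)^2 . \tag{11}
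$$

The proof is in Appendix B. At resonance $d_0<2\mu$, so $\zeta=O(\mu^2/\Omega^2+s)$ and the two bounds in Eq. (10) nearly coincide. By Eq. (5), every stable state with $\gamma_X>0$ obeys

$$
\mathcal Q\le1+\zeta\,\frac{\max(\gamma_L,\gamma_R)}{\gamma_X}. \tag{12}
$$

For example, take $\omega_L=\omega_R=\omega_X$, $J=\Omega$, $s=10^{-4}$ and $\mu\le0.05\,\Omega$. Then $\zeta<0.025$, and photon losses up to $5\gamma_X$ give $\mathcal Q<1.13$. The regime $\mathcal Q\gg1$ is thus unstable, through a channel that the projection discards.

### B. Stable intercavity phonons

We now take a flat exciton band and let the right cavity carry all the loss, $\gamma_L=\gamma_X=0<\gamma_R$. Put $E^2=d^2-\mu^2$. For $\beta>0$ with $\beta\ne1$, define

$$
A(\beta)=\sqrt{E^2+\frac{\Omega^2}{\beta}+\frac{J^2}{\beta-1}},\qquad M(\beta)=\delta+(2-\beta)A(\beta)+\beta d . \tag{13}
$$

Let $\beta_*>1$ be the unique solution of

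$$
\delta=f(\beta)\equiv(\beta-2)\sqrt{\frac{\Omega^2}{\beta}+\frac{J^2}{\beta-1}} . \tag{14}
$$

The function $f$ increases from $-\infty$ to $\infty$ on $\beta>1$, and degenerate cavities have $\beta_*=2$.

**Result 2 (any interaction strength).** *The state is stable if and only if both of the following hold:*

1. *$\omega_p>\omega_X+3\mu$, that is, $c_0<-2\mu$;*
2. *$\gamma_R^2>\mu^2\beta^2-M(\beta)^2$ for every $\beta$ at which $A(\beta)$ is real and at least $a_0$.*

*Given the first condition, the second holds whenever*

$$
\gamma_R\ge\mu\,\max(2,\beta_*). \tag{15}
$$

*For $\delta\ge0$, the constant in Eq. (15) cannot be lowered.*

The proof is in Appendix C. The sufficient condition extends in two ways:

- For an exciton band of any shape and finite width $W$, it suffices that $\omega_p>\omega_X+W+3\mu$ and that Eq. (15) holds.
- For $\gamma_L=\gamma_X=\gamma>0$, the spectrum is that of the problem with right-cavity loss $\gamma_R-\gamma$, shifted by $-i\gamma$. If $\gamma_R-\gamma$ satisfies Eq. (15), every mode decays faster than $\gamma$.

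*Optimal intercavity character.* Under the assumptions of Result 2, Eq. (3) shows that every stable state has

$$
\frac{n_R}{n_X}>\frac{4\mu^2}{\Omega^2}. \tag{16}
$$

Stable states approach this bound as $c_0\to-2\mu$, so the constant is optimal. The right cavity cannot be exactly empty, but its population is only of second order in $\mu/\Omega$.

The excitations share this property. The exciton rows of Eq. (6) give

$$
\frac{|u_R|^2+|v_R|^2}{|u_X|^2+|v_X|^2}\le\frac{(|\omega+i\gamma_X|+|d|+\mu)^2}{\Omega^2}. \tag{17}
$$

*Phonon damping.* Take $\gamma_L=\gamma_X=\gamma$, and let $\mu\to0$ at fixed $c_0/\mu$, $\gamma_\alpha/\mu$ and $\xi/\mu>0$. With $\eta=\Omega^2\xi/G^2$ and $\Lambda_p=\omega_L+\xi-\omega_X$, the phonon frequency is

$$
{\rm Re}\,\omega=\sqrt{\eta\,(\eta+2\mu J^2/G^2)}+O(\mu^2),
$$

$$
-{\rm Im}\,\omega=\gamma+(\gamma_R-\gamma)\frac{J^2\Omega^2}{G^6}(\Lambda_p-\mu)(\Lambda_p-3\mu)+O(\mu^4). \tag{18}
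$$

A right-cavity loss of order $\mu$ stabilizes the fluid but damps the phonons only at order $\mu^3/G^2$. For $\gamma=0$, their quality factor ${\rm Re}\,\omega/|{\rm Im}\,\omega|$ grows as $G^2/\mu^2$, and so does $\mathcal Q$. Stable intercavity phonons with arbitrarily large quality factors therefore exist.

Equation (18) also shows that right-cavity loss *amplifies* phonons when $\mu<\Lambda_p<3\mu$. Dark-state interference can cancel the particle amplitude $u_R$ while leaving the hole amplitude $v_R$, and loss acting on $v_R$ is gain. This is an instance of loss-induced amplification [12]. The condition $\omega_p>\omega_X+3\mu$ places all phonons outside this window.

### C. Arbitrary losses and exciton mass

For weak interactions, the stability boundary can be found for any positive losses and any $s$. Let $e_1<e_2<e_3$ be the eigenvalues of $K$ at $\mu=a_0=c_0=0$. Each increases strictly with $\xi$, by the Hellmann–Feynman theorem. The loss per exciton on branch $j$ is

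$$
\ell_j(\xi)=\gamma_X+\frac{(e_j-s\xi)^2}{\Omega^2}\Big[\gamma_R+\frac{\gamma_LJ^2}{(e_j-\xi)^2}\Big].
$$

The pair resonance $e_1+e_j=0$ has at most one solution $\xi_j$. It exists always for $j=2$, for $j=3$ when $\delta<0$, and for $j=1$ when $s>0$. We set

$$
\mu_j^2=\ell_1(\xi_j)\,\ell_j(\xi_j), \tag{19}
$$

which is the usual signal–idler threshold [13] evaluated at these resonances. For $\delta>0$ we set $\mu_3=\infty$. For $s=0$ we set $\mu_1^2=\gamma_X^2+\min(d_0,0)^2$.

**Result 3.** *Fix $J$, $\Omega$, $s$, $\delta\neq0$ and the ratios $c_0/\mu$ and $\gamma_\alpha/\mu>0$. For all sufficiently small $\mu$, the state is stable if $\mu<\min_j\mu_j$ and unstable if $\mu>\min_j\mu_j$.*

The proof is in Appendix D. For a flat band, it follows that $\omega_p\ge\omega_X+3\mu$ and $\gamma_R\ge\beta_*\mu$ give stability for any fixed positive $\gamma_L/\mu$ and $\gamma_X/\mu$. The stabilization therefore does not rely on $\gamma_L=\gamma_X$.

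For parabolic excitons, $s\xi_1y(\xi_1)=\Omega^2$, so that for small $s$

$$
\mu_1=\gamma_X+s\gamma_R\,[1+O(\sqrt s)]+s^2\gamma_LJ^2/\Omega^2 . \tag{20}
$$

Each $\mu_j$ is at least a positive constant times $\gamma_R$. Stable states with arbitrarily large $\mathcal Q$ thus exist for $s>0$ too, but they require $\gamma_R\gtrsim\mu\,m_X/m$.

## V. Experimental Perspective

The choice of material is constrained by the exciton bandwidth as well as by the interaction strength. Wannier excitons have $s\sim10^{-4}$, and Eq. (20) then confines stable operation to $\mu\lesssim\gamma_X$ for ordinary mirrors. An isolated, narrow exciton band avoids this limit. The design consists of a high-finesse left cavity tuned above the exciton and a deliberately leaky right cavity.

As an illustration, take a flat band with $J=\Omega$, $\delta=0$, $\mu=0.05\,\Omega$, $\gamma_L=\gamma_X=0.02\mu$ and $\gamma_R=2.02\mu$.

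- At $\omega_L=\omega_X$, Result 1 gives a growth rate above $0.9\mu$.
- At $c_0=-2.5\mu$, Eq. (4) gives $a_0=(\sqrt{17}-4)\Omega$, so $\omega_L-\omega_X\approx0.30\,\Omega$. This state is stable by Result 2. It has $\mathcal Q\approx14$ and a right-cavity weight below $1\%$.

These statements concern the linear stability of uniform mean-field states, with contact interactions and momentum-independent losses. In a real structure, the resonant momenta must lie within the range where that model applies. We have not studied noise or the transient by which the state is prepared.

## VI. Conclusions

The phonon obtained by projection onto the middle branch propagates on an unstable background when losses are weak and comparable. Its instability rate is close to $\mu-\gamma_X$. For a narrow exciton band, a blue-detuned pump and a lossy right cavity remove every instability while leaving the phonons almost undamped. We have found the exact conditions for this stabilization when the right cavity carries the loss, the minimal right-cavity population that it requires, and the weak-interaction stability boundary for general losses.

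## Appendix A: Characteristic equation

Let $D(\omega)=\det(\omega-\mathcal L)$, and let "ph" denote the $2\times2$ photon block. Since $\Pi$ has rank one,

$$
D=\det(\omega-K+i\Gamma)\det(\omega+K+i\Gamma)+\mu^2\det(\omega-K+i\Gamma)_{\rm ph}\det(\omega+K+i\Gamma)_{\rm ph}.
$$

On the imaginary axis, with $\Gamma_\sigma=\Gamma+\sigma$,

$$
D(i\sigma)=\mu^2|\det(K-i\Gamma_\sigma)_{\rm ph}|^2-|\det(K-i\Gamma_\sigma)|^2 . \tag{A1}
$$

This is real and tends to $-\infty$ as $\sigma\to\infty$. Hence $D(i\sigma)>0$ implies a mode with growth rate larger than $\sigma$.

For equal losses, adding and subtracting the two rows of Eq. (6) gives $\lambda q=h(h+2\mu\Pi)q$ for $q=u+v$. Thus $q=2\mu q_X(\lambda-h^2)^{-1}he_X$, whose exciton component is Eq. (7).

For $a_0=c_0=0$, the matrix $h(0)$ acts as $\begin{pmatrix}0&G\\G&\delta\end{pmatrix}$ on the span of $(\Omega e_X-Je_L)/G$ and $e_R$. The sum in Eq. (8) is then $-\delta\Omega^2/G^4$. Together with $Z_X=J^2/G^2$ and $Z_L=\Omega^2/G^2$, this gives Eq. (9).

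## Appendix B: Derivation of Result 1

*Existence of $p_*$.* By rank-one interlacing, the lowest eigenvalue of $K(0)$ does not exceed the middle eigenvalue of $h(0)$, which is zero. Under our assumption, $K(p)$ is positive definite at large $p$. The lowest eigenvalue therefore vanishes at some $p_*$.

A null vector with $\phi_X=0$ would vanish entirely, because $J\Omega\ne0$. Hence we may take $\phi_X=1$, and $K_{\rm ph}(p_*)$ is positive definite. In particular $a_*>0$ and $y_*>0$. The equation $K\phi=0$ gives

$$
\phi_R=-d_*/\Omega,\qquad \phi_L=J\phi_R/a_*,\qquad d_*=\Omega^2/y_* . \tag{B1}
$$

*Lower bound.* At $p_*$ and for $\sigma>0$, define the Schur complement

$$
S=\frac{\det(K-i\Gamma_\sigma)}{\det(K-i\Gamma_\sigma)_{\rm ph}} .
$$

There is a vector $\chi$ with $\chi_X=1$ and $(K-i\Gamma_\sigma)\chi=Se_X$. Multiplying by $\phi^T$ and by $\chi^\dagger$ gives, respectively,

$$
S=-i\phi^T\Gamma_\sigma\chi,\qquad \chi^\dagger\Gamma_\sigma\chi=-{\rm Im}\,S\le|S| .
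$$

The Cauchy–Schwarz inequality yields $|S|^2\le(\phi^T\Gamma_\sigma\phi)|S|$, so $|S|\le\ell+\sigma(1+\zeta)$. By Eq. (A1), $D(i\sigma)>0$ whenever $\sigma<(\mu-\ell)/(1+\zeta)$. This proves the lower bound.

*Upper bound.* For a normalized eigenvector, the anti-Hermitian part of $\mathcal L$ gives

$$
{\rm Im}\,\omega\le-\sum_\alpha\gamma_\alpha(|u_\alpha|^2+|v_\alpha|^2)+2\mu|u_X||v_X|\le(\mu-\gamma_X)(|u_X|^2+|v_X|^2).
$$

No eigenvector has $u_X=v_X=0$, again because $J\Omega\neq0$. This proves the upper bound, and also stability for $\mu<\gamma_X$.

*Bound on $\zeta$.* From $y_*=a_*+\delta-J^2/a_*>0$ we obtain $a_*\le y_*+|\delta|+J$ and $J/a_*\le1+|\delta|/J$. Then

$$
d_*=d_0+s(a_*-a_0)\le d_1+s\Omega^2/d_* ,
$$

so $d_*\le d_1+\sqrt s\,\Omega$. Substitution into Eq. (B1) gives Eq. (11).

## Appendix C: Derivation of Result 2 and of the phonon damping

*Reduction to the right cavity.* Let $\gamma_L=\gamma_X=0$, and define

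$$
\lambda=\omega^2,\qquad \alpha=\frac{J^2}{\lambda-a^2},\qquad \beta=\frac{\Omega^2}{\lambda-E^2},\qquad T=(\lambda-a^2)(\lambda-E^2).
$$

Eliminating the $L$ and $X$ amplitudes from Eq. (6) leaves

$$
\begin{pmatrix}Y-M&\mu\beta\\-\mu\beta&Y+M\end{pmatrix}\begin{pmatrix}u_R\\v_R\end{pmatrix}=0,
$$

where $Y=\omega(1-\alpha-\beta)+i\gamma_R$ and $M=a+\delta+\alpha a+\beta d$. Therefore

$$
D(\omega)=U(\lambda)+2i\gamma_R\,\omega N(\lambda), \tag{C1}
$$

$$
N=T(1-\alpha-\beta),\qquad U=T\big[\lambda(1-\alpha-\beta)^2-\gamma_R^2-M^2+\mu^2\beta^2\big].
$$

Since $D$ is monic of degree six, $U$ is a monic cubic in $\lambda$. The polynomial $N$ is a monic quadratic.

For $a^2\neq E^2$, we have $N(a^2)=J^2(E^2-a^2)$ and $N(E^2)=\Omega^2(a^2-E^2)$. So $N$ has one root $\lambda_-$ between $a^2$ and $E^2$, and one root $\lambda_+$ above both. Thus $T(\lambda_-)<0<T(\lambda_+)$. For $a^2=E^2$, the roots are $\lambda_-=a^2$ and $\lambda_+=a^2+G^2$.

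*Criterion at fixed momentum.* We use the Hermite–Biehler theorem [14]. Let $P_1$ and $P_2$ be real polynomials of degrees $n$ and $n-1$ with positive leading coefficients. Then all zeros of $P_1+iP_2$ lie in the open lower half-plane if and only if the zeros of $P_1$ and $P_2$ are real, simple and strictly interlacing. For Eq. (C1), this means

$$
\lambda_->0,\qquad U(0)<0,\qquad U(\lambda_-)>0,\qquad U(\lambda_+)<0 . \tag{C2}
$$

If $\lambda_->0$ and $U(\lambda_-)<0$, some mode strictly grows. Otherwise the theorem would apply to $D(\omega+i\sigma)$ for every $\sigma>0$, and the limit $\sigma\to0$ would give $U(\lambda_-)\ge0$.

At a root of $N$ with $T\ne0$, we have $\alpha=1-\beta$. The corresponding condition in Eq. (C2) is then

$$
\gamma_R^2+M^2>\mu^2\beta^2,\qquad M=\delta+(2-\beta)a+\beta d . \tag{C3}
$$

We also need two special values. With $c_+=c+2\mu$, so that $E^2=cc_+$, Eq. (A1) gives

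$$
U(0)=-a^2\big[(cy-\Omega^2)(c_+y-\Omega^2)+\gamma_R^2E^2\big]. \tag{C4}
$$

For $a^2=E^2$, taking $\lambda\to a^2$ in $U$ gives

$$
U(\lambda_-)=a^2G^4-(J^2a+\Omega^2d)^2+\mu^2\Omega^4=2J^2\Omega^2a(a-d). \tag{C5}
$$

*Necessity of condition 1.* For a flat band, $c=c_0$. There are three cases to exclude.

- If $c>0$, then $a_0<0$, and $a=E>0$ at some momentum. There $d>a$, so Eq. (C5) is negative and a mode grows.
- If $-2\mu<c\le0$, Eq. (C4) is positive at large $p$, where $y\to\infty$. A mode grows by Appendix A.
- If $c=-2\mu$, Eq. (C4) vanishes at $p=0$, so there is an undamped mode.

*Reduction to condition 2.* Let $c<-2\mu$. Then $E^2>0$ and $a\ge a_0>0$, so $\lambda_->0$. By Eq. (4) and the monotonicity of $y$,

$$
\Xi\equiv y(a)-\Omega^2/c\ge0 .
$$

Hence $cy-\Omega^2=c\,\Xi\le0$ and $c_+y-\Omega^2=c_+\Xi+2\mu\Omega^2/c<0$. It follows that $U(0)<0$. At $a=E$, Eq. (C5) is positive because $d<0$.

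A root with $\beta<0$ has $\lambda=E^2-\Omega^2/|\beta|>0$, so $|\beta||c_+|>\Omega^2/|c|$. Using $|d|-\mu=|c_+|$, we find

$$
M-\mu|\beta|=(a+\delta)+(1+|\beta|)a+|\beta||c_+|>a+\delta+\frac{\Omega^2}{|c|}=\Xi+\frac{J^2}{a}>0 .
$$

Such a root satisfies Eq. (C3) automatically.

Only the roots with $\beta>0$ remain. The identity

$$
\lambda=E^2+\frac{\Omega^2}{\beta}=a^2+\frac{J^2}{1-\beta}
$$

shows that these correspond exactly to $a=A(\beta)\ge a_0$. For them, Eq. (C3) is condition 2.

*The explicit threshold.* On $(1,2)$, both factors of $f^2$ decrease. On $(2,\infty)$, both $(\beta-2)^2/\beta$ and $(\beta-2)^2/(\beta-1)$ increase. Thus $f$ is strictly increasing.

Put $\hat\beta=\max(2,\beta_*)$ and assume $\gamma_R\ge\mu\hat\beta$. For $\beta<\hat\beta$, Eq. (C3) is immediate. For $\beta\ge\hat\beta$, we have $(\beta-2)A\ge f(\beta)\ge\delta$. Hence $M\le\beta d<-\beta\mu$, and Eq. (C3) holds again.

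This sufficiency argument works at each momentum separately, and it uses only $c_0\le c(p)<-2\mu$. It therefore also covers a band of width $W$.

Finally, let $\mu\to0$ at fixed $c_0/\mu$. Then $a_0\to0$ and $M(\beta)\to\delta-f(\beta)$, which changes sign at $\beta_*$. So $M$ vanishes at an admissible $\beta$ that tends to $\beta_*$, and stability requires $\gamma_R>[\beta_*-o(1)]\mu$. For $\delta\ge0$, this matches Eq. (15).

*Phonon damping.* Remove the common shift $-i\gamma$ and use Eq. (C1) with $\gamma_R-\gamma$ in place of $\gamma_R$. Write $z_L=\Omega^2/G^2$ and $z_X=J^2/G^2$. For $a,c=O(\mu)$ and $\lambda=O(\mu^2)$,

$$
U=G^4\big[\lambda-\eta(\eta+2\mu z_X)\big]+O(\mu^3),\qquad \partial_\lambda U=G^4+O(\mu),
$$

$$
N=G^2\big(z_La^2+z_Xcc_+-\lambda\big)+O(\mu^4).
$$

Here $\eta=z_La+z_Xc$, which equals $z_L\xi+O(\mu^2)$ by Eq. (4). Thus $U$ has a simple real root $\lambda_0=\eta(\eta+2\mu z_X)+O(\mu^3)$.

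The second term of Eq. (C1) displaces the zero $\sqrt{\lambda_0}$ by $-i(\gamma_R-\gamma)N(\lambda_0)/G^4+O(\mu^4)$. Equation (18) follows from

$$
z_La^2+z_Xcc_+-\eta(\eta+2\mu z_X)=z_Lz_X(a-c)(a-c-2\mu)
$$

and $a-c=\Lambda_p-\mu$.

## Appendix D: Derivation of Result 3

Write $\mathcal L=K\oplus(-K)+\mathcal V$, where $\|\mathcal V\|=O(\mu)$ uniformly in $\xi$. Let $k_j$, $Z_j$ and $\gamma_j$ be the eigenvalue, exciton weight and mean loss rate of the $j$th eigenvector of $K$.

The spectrum of $K$ is simple, because $K$ is tridiagonal with nonzero off-diagonal entries. Its gaps also stay open as $\xi\to\infty$, since $s<1$. They are therefore bounded below uniformly in $\xi$ for small $\mu$.

*Stability.* Suppose that there are normalized modes with ${\rm Im}\,\omega\ge0$ along a sequence $\mu\to0$. Note that ${\rm Im}\,\omega=O(\mu)$. Pass to a subsequence on which $\xi$, ${\rm Im}\,\omega/\mu$, the six detunings $(\pm k_j-{\rm Re}\,\omega)/\mu$, the mode, and the eigenvectors of $K$ all converge, allowing infinite limits.

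Components with infinite limiting detuning vanish in the limit. By the gap bound, at most one particle component $i$ and one hole component $j$ survive. A single survivor would give $\lim{\rm Im}\,\omega/\mu=-\lim\gamma_i/\mu<0$, which is impossible. With two survivors, $k_i+k_j\to0$ and

$$
(\omega-k_i+i\gamma_i)(\omega+k_j+i\gamma_j)=-\mu^2Z_iZ_j+o(\mu^2). \tag{D1}
$$

Taking moduli gives $\mu^2Z_iZ_j\ge\gamma_i\gamma_j+o(\mu^2)$. At each finite resonance $\xi_j$, this contradicts $\mu<\mu_j$.

Two resonances remain, both with $i=j$. For them, Eq. (D1) with ${\rm Im}\,\omega\ge0$ requires

$$
\mu^2Z_j^2\ge k_j^2+\gamma_j^2+o(\mu^2).
$$

- For $j=2$ and $\xi\to0$, this fails because $k_2(\xi)\ge k_2(0)=\mu Z_2+o(\mu)$ and $\gamma_2/\mu$ has a positive limit.
- For $j=1$, $s=0$ and $\xi\to\infty$, we have $Z_1\to1$, $\gamma_1/\gamma_X\to1$ and $k_1\le d_0$. The inequality then contradicts $\mu<\mu_1$.

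*Instability.* Suppose $\mu>\mu_j$ with $j=2$ or $3$. Choose $\xi$ near $\xi_j$ such that $k_1+k_j=0$ exactly. First-order perturbation theory for this isolated double eigenvalue gives growth rates satisfying

$$
(\sigma+\gamma_1)(\sigma+\gamma_j)=\mu^2Z_1Z_j+o(\mu^2).
$$

One root is positive.

Suppose instead that $\mu>\mu_1$. If $s>0$ or $d_0>0$, Result 1 applies, with $\ell/\mu\to\mu_1/\mu$. If $s=0$ and $d_0\le0$, Eq. (A1) shows that $D(0)$ has the sign of $\mu^2-d_0^2-\gamma_X^2>0$ at large $p$. A mode grows in either case.

*Flat band.* At a resonance with $j=2$ or $3$, both $e=e_j$ and $e=-e_j$ solve

$$
e-\xi-\delta-\frac{J^2}{e-\xi}-\frac{\Omega^2}{e}=0 .
$$

With $\beta=\Omega^2/e^2$, the parts odd and even in $e$ give

$$
\frac{J^2}{e^2-\xi^2}=1-\beta,\qquad \delta=(\beta-2)\xi .
$$

Interlacing gives $0<e_2<\xi<e_3$. Hence $\beta=\beta_*$ for $j=2$, and $\beta<1$ for $j=3$. Since $\ell_1,\ell_j>\gamma_R/\beta$, we obtain $\mu_2,\mu_3>\gamma_R/\beta_*$. Also $\mu_1>\mu$ when $d_0\le-\mu$. This proves the flat-band statement in Sec. IV C.
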